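\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Odd Modular Degree and the Fixed Points\\ of the Fricke Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

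\section{Introduction}

By the modularity theorem \cite{BCDT}, an elliptic curve $E/\Q$ of conductor
$N$ is the target of a non-constant $\Q$-morphism $\pi: X_0(N)\to E$. The least
possible degree of $\pi$ is called the \emph{modular degree} of $E$. Stein and
Watkins \cite{SW} decided when this degree is odd for the Neumann--Setzer
curves, and Calegari and Emerton \cite[thm.~1.1]{CE} then found restrictions
that apply to every curve. We give a short proof of their result.

\begin{theorem}[Calegari--Emerton]\label{thm:CE}
Suppose that $E/\Q$ has conductor $N$ and odd modular degree. Then:
\begin{enumerate}
\item no more than two odd primes divide $N$;
\item $L(E,s)$ vanishes to even order at $s=1$;
\item at least one of the following holds:
\begin{enumerate}
\item $E(\Q)$ contains a point of order $2$;
\item $N$ is prime, $E$ is supersingular at $2$, and the field $\Q(E[2])$ is
totally complex \textup{(}that is, $E(\R)$ is connected\textup{)};
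\item $N\in\{27,32,49,243\}$ and $E$ has complex multiplication.
\end{enumerate}
\end{enumerate}
\end{theorem}

The difficulty lies in part~(3), which we obtain in the following slightly
sharper form.

\begin{theorem}\label{thm:sharp}
Suppose that $E/\Q$ has odd modular degree and no rational point of order $2$.
Then $E$ has good supersingular reduction at $2$, its discriminant is negative,
and $N\equiv 3 \bmod 8$. Moreover, either $N$ is prime, or $N\in\{27,243\}$ and
$E$ has complex multiplication.
\end{theorem}

\begin{remark}
The discriminant is negative exactly when the $2$-division cubic has a single
real root, that is, when $E(\R)$ is connected and the Galois extension
$\Q(E[2])$ is totally complex. So theorem~\ref{thm:sharp} does imply part~(3).
For prime $N$, the congruence modulo~$8$ is a conjecture of Watkins
\cite{SW,Watkins}, first proved in \cite{CE}.
\end{remark}

For prime $N$, the proof in \cite{CE} uses a theorem of Ribet to turn the
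question into one about a $2$-adic Hecke algebra, and then divides into three
cases. These rest respectively on Merel's theorem that $J_0(N)(\R)$ is
connected, on Katz modular forms of weight one, and on new multiplicity one and
level-lowering theorems in residue characteristic $2$. Higher prime powers are
treated separately, by twisting and by consulting tables of modular degrees.

Several later papers bear on the theorem. Yazdani \cite{Yazdani} extended the
Atkin--Lehner and twisting arguments to modular abelian varieties. Kedlaya and
Medvedovsky \cite{KM} and Taylor \cite{Taylor} studied lower bounds for the
ranks of the Hecke algebras involved. For prime $N$, a parity theorem of
Kazalicki and Kohen for Brandt eigenvectors \cite[thm.~1.4]{KK}, combined with
Mestre's formula for the modular degree, gives another route to the sign of the
discriminant. We know of no earlier proof of the whole of part~(3) that avoids
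congruences between modular forms.

\medskip

Our argument takes place on the curve $X_0(N)$. If $E$ has no rational point of
order $2$, we can arrange that $\pi\circ w_N=-\pi$. An involution of a set of
odd size has a fixed point, so \emph{the fixed points of $w_N$ map onto $E[2]$}.
These fixed points are CM points. They form one Galois orbit unless
$N\equiv 3\bmod 4$, when they form two orbits linked by isogenies of degree $2$.
There must therefore be two orbits, one lying over the origin and the other over
the rest of $E[2]$. In characteristic $2$ an isogeny of degree $2$ is Frobenius
or its dual, so all of $E[2]$ reduces to the origin, and $E$ is supersingular.
The sign of the discriminant can then be read off modulo $8$.

\begin{example}
On $X_0(11)$ the involution $w_{11}$ fixes one point of discriminant $-11$ and
three conjugate points of discriminant $-44$. If the first is taken as the
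origin, the others are the three points of order $2$. On $X_0(37)$, by contrast,
the fixed points of $w_{37}$ form a single orbit, of discriminant $-148$, and
both optimal curves of conductor $37$ have modular degree $2$.
\end{example}

Apart from modularity and textbook facts about elliptic curves, the proof uses
Atkin--Lehner theory, the good reduction of $X_0(N)$ away from $N$, the
Manin--Drinfeld theorem, and the irreducibility of the class equation. Each is
stated where it is needed. No Hecke algebra or table is used.

Section~\ref{sec:any} proves parts~(1) and~(2) and reduces
theorem~\ref{thm:sharp} to prime power conductor. That section is not new: it is
the short argument of \cite[\S2]{CE}, with the sign of $w_N$ determined as in
\cite[\S2.1]{Yazdani}. Sections~\ref{sec:power} and~\ref{sec:proper} prove
theorem~\ref{thm:sharp}. Section~\ref{sec:hecke}, which is not needed for
theorem~\ref{thm:CE}, shows that the same fixed points also yield the theorem on
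Hecke algebras that underlies the original proof.

The description of the fixed points of $w_N$ goes back to Fricke (see
\cite{Ogg}), and such points have been used to study the ramification of $\pi$
(see \cite{Delaunay}). The idea of combining the action of $w_N$ on $E$ with
a parity argument on CM points is familiar from the work of Heegner and Birch
\cite{Birch}, where it serves to construct points of infinite order.

\section{$N$ arbitrary}\label{sec:any}

Write $X=X_0(N)$. Until the end of section~\ref{sec:proper}, $\pi:X\to E$ is a
$\Q$-morphism of odd degree $m$, and $O$ is the origin of $E$. Since $X$ has
positive genus, $N\ge 11$.

\begin{theorem}\label{thm:any}
Parts~\textup{(1)} and~\textup{(2)} of theorem~\ref{thm:CE} hold. If $E$ has no
rational point of order $2$, then $N$ is a prime power.
\end{theorem}

Let $f$ be the newform attached to $E$. A non-zero invariant differential
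$\omega$ on $E$ pulls back under $\pi$ to a non-zero multiple of
$f(\tau)\,d\tau$. If $r$ is the number of primes dividing $N$, the
Atkin--Lehner involutions form a group $W\cong(\Z/2\Z)^r$ of $\Q$-automorphisms
of $X$, in which only the identity fixes the cusp $\infty$. This group acts on
$f(\tau)\,d\tau$ through a character $\epsilon:W\to\{\pm1\}$, and the sign in
the functional equation of $L(E,s)$ is $-\epsilon(w_N)$, where
$w_N(\tau)=-1/(N\tau)$ \cite{AL}. For $w\in W$, the map
$\pi\circ w-\epsilon(w)\pi$ pulls $\omega$ back to zero, and so is constant.
Thus
\begin{equation}\label{eq:AL}
\pi\circ w=\epsilon(w)\,\pi+c_w,\qquad c_w\in E(\Q).
\end{equation}

When $N$ is odd, the moduli interpretation gives $X$ a smooth proper model over
$\Z_2$, on which $W$ acts and on which distinct cusps have distinct reductions
\cite{DR}. In particular $W$ acts faithfully on the special fibre. By the
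N\'eron mapping property, $\pi$ extends to the smooth models of $X$ and $E$. Its
reduction is defined over $\F_2$ and again has degree $m$, since the pull-back
of the line bundle $\mathcal O(O)$ has the same degree on both fibres.

\begin{lemma}\label{lem:inject}
The map $w\mapsto c_w$ embeds $\ker\epsilon$ in $E(\Q)[2]$. If $N$ is odd, its
reduction embeds $\ker\epsilon$ in $E(\F_2)[2]$.
\end{lemma}

\begin{proof}
By~(\ref{eq:AL}) the map is a homomorphism on $\ker\epsilon$. If it killed some
$w\ne1$, then $\pi$ would factor through the double cover $X\to X/w$, and $m$
would be even. For odd $N$ the same reasoning applies to the special fibres.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:any}]
The order of $\ker\epsilon$ is at least $2^{r-1}$. The groups $E(\Q)[2]$ and
(for odd $N$) $E(\F_2)[2]$ have order at most $4$ and $2$ respectively. Hence
$r\le3$, and $r\le 2$ if $N$ is odd. This gives part~(1). If $E(\Q)[2]=0$, then
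$r=1$.

The involution $w_N$ fixes the point $i/\sqrt N$. If $\epsilon(w_N)$ were $1$,
evaluating~(\ref{eq:AL}) at this point would give $c_{w_N}=O$, contrary to
lemma~\ref{lem:inject}. So $\epsilon(w_N)=-1$, which gives part~(2).
\end{proof}

\section{$N$ a prime power}\label{sec:power}

In this section and the next we assume that $E$ has no rational point of order
$2$, so that $N=p^k$ for a prime $p$. Put $w=w_N$, and let
$\Sigma\subset X(\Qbar)$ be the set of fixed points of $w$. It is stable under
$G_\Q=\Gal(\Qbar/\Q)$.

\subsection{Reduction to $N\equiv3\bmod4$}\label{ss:orbits}

\begin{lemma}\label{lem:onto}
After translating $\pi$ by a point of $E(\Q)$, we have $\pi(\Sigma)=E[2]$.
\end{lemma}

\begin{proof}
First translate so that $\pi(\infty)=O$. Since $\epsilon(w)=-1$ and $w$
exchanges the cusps $0$ and $\infty$, equation~(\ref{eq:AL}) reads
$\pi\circ w=\pi(0)-\pi$. The Manin--Drinfeld theorem \cite{Drinfeld} says that a
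difference of two cusps has finite order in $J_0(N)$. So the rational point
$\pi(0)$ has finite order, and this order is odd by our assumption on $E$.
Therefore $\pi(0)=2P$ for some $P\in E(\Q)$. Replacing $\pi$ by $\pi-P$, we
obtain
$$\pi\circ w=-\pi .$$
It follows that $\pi(\Sigma)\subset E[2]$. Conversely, if $Q\in E[2]$, then the
divisor $\pi^*(Q)$ is invariant under $w$. Its points outside $\Sigma$ fall into
pairs $\{x,wx\}$ of equal multiplicity. As its degree is odd, it contains a
point of $\Sigma$.
\end{proof}

The next lemma is classical and does not involve $E$; we include a proof. Recall
that the non-cuspidal points of $X$ classify pairs $(A,C)$, where $A$ is an
elliptic curve and $C$ is a cyclic subgroup of order $N$, and that
$w(A,C)=(A/C,A[N]/C)$. We use the irreducibility of the class equation: the
$j$-invariants of the elliptic curves whose endomorphism ring is a given
imaginary quadratic order form one $G_\Q$-orbit \cite[\S13.A]{Cox}.

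\begin{lemma}\label{lem:fixed}
Let $N>4$. The function $j$ maps $\Sigma$ bijectively onto the set of
$j$-invariants of the curves $A$ for which $\End(A)$ has discriminant $-4N$ or,
when $N\equiv3\bmod4$, discriminant $-N$. Consequently:
\begin{enumerate}
\item if $N\not\equiv3\bmod4$, then $\Sigma$ is a single $G_\Q$-orbit;
\item if $N\equiv3\bmod4$, then $\Sigma$ consists of two $G_\Q$-orbits, and each
point $(A,C)$ of either orbit admits an isogeny of degree $2$ to a point
$(A',C')$ of the other, carrying $C$ onto $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every matrix in
$\Gamma_0(N)\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$ has
determinant $N$ and trace divisible by $N$. If $w$ fixed a cusp, one of these
matrices would have integer eigenvalues, and so $N$ would divide $e+N/e$ for
some positive divisor $e$ of $N$. But $e+N/e$ either equals $N+1$ or is at most
$2+N/2<N$. So $\Sigma$ contains no cusp.

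A pair $(A,C)$ is fixed precisely when some $\alpha\in\End(A)$ satisfies
$$\ker\alpha=C=\alpha(A[N]).$$
Such an $\alpha$ has degree $N$; let $t$ be its trace. Then
$t\alpha=\alpha^2+N$ kills $A[N]$, so $t$ kills $C$, and $N\mid t$. Since
$t^2\le4N<N^2$, we get $t=0$ and $\alpha=\pm\sqrt{-N}$. In particular $A$
determines $C$, so $j$ is injective on $\Sigma$. Because its kernel is cyclic,
$\alpha$ is primitive, meaning that it is divisible in $\End(A)$ by no integer
greater than $1$. Conversely, a primitive $\alpha$ with $\alpha^2=-N$ has cyclic
kernel equal to $\alpha(A[N])$, and so defines a fixed point. In the order of
discriminant $D$, the primitive elements of trace zero are $\pm\sqrt D/2$ for
even $D$ and $\pm\sqrt D$ for odd $D$. Thus the discriminants that occur are
$D=-4N$ and, if $N\equiv3\bmod4$, also $D=-N$. As $j$ is defined over $\Q$, each
of them contributes one orbit.

Finally, for $N\equiv3\bmod4$, the natural isogeny
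$$\C/\Z[\sqrt{-N}]\longrightarrow\C/\Z[\tfrac{1+\sqrt{-N}}2]$$
and its dual have degree $2$ and commute with $\sqrt{-N}$. Since $N$ is odd,
each carries the kernel of $\sqrt{-N}$ onto the kernel of $\sqrt{-N}$. This
proves the last assertion for one point of each orbit, and Galois conjugation
proves it for the rest.
\end{proof}

The surjection $\pi:\Sigma\to E[2]$ commutes with $G_\Q$, and $E[2]$ is not a
single orbit, since $O$ is rational. Hence $N\equiv3\bmod4$, and \emph{one orbit
in $\Sigma$ maps to $O$, while the other maps onto $E[2]\setminus\{O\}$}. In
particular $p\equiv3\bmod4$ and $k$ is odd, and $X$ and $E$ have good reduction
at $2$.

\subsection{$E$ is supersingular at $2$}

Fix a place of $\Qbar$ above $2$. Denote reduction at this place by a bar, and
write $F$ for the Frobenius endomorphism of a curve over $\F_2$.

Let $Q\in E[2]$ be non-zero, and choose $x=(A,C)\in\Sigma$ with $\pi(x)=Q$.
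Lemma~\ref{lem:fixed} gives an isogeny $\phi$ of degree $2$ from $x$ to a point
$x'=(A',C')$ of the other orbit, and $\pi(x')=O$. The dual of $\phi$ carries
$C'$ onto $2C=C$. The curves $A$ and $A'$ have complex multiplication, and hence
good reduction over $\Qbar$. Multiplication by $2$ is inseparable in
characteristic $2$, so either $\bar\phi$ or its dual is inseparable. An
inseparable isogeny of degree $2$ is the Frobenius isogeny followed by an
isomorphism. Therefore
$$\bar x'=F(\bar x)\qquad\text{or}\qquad\bar x=F(\bar x').$$
(This is the congruence relation of Kronecker, Eichler and Shimura.) The
reduction of $\pi$ commutes with $F$, so $F(\bar Q)=\bar O$ or
$\bar Q=F(\bar O)$. In both cases $\bar Q=\bar O$.

Thus all of $E[2]$ reduces to the origin. Reduction is surjective on geometric
$2$-torsion points, because the kernel of multiplication by $2$ on the smooth
model is finite and flat. So the special fibre has no geometric point of order
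$2$; that is, it is supersingular.

\subsection{$E$ has negative discriminant}

The following computation is well known (compare \cite{BK}). Take a global
minimal Weierstrass equation for $E$, with the usual notation
\cite[III.1]{AEC}. In characteristic $2$ one has $j=a_1^{12}/\Delta$, and the
only supersingular invariant is $j=0$. So $a_1$ is even. Then $4$ divides
$b_2=a_1^2+4a_2$, and $2$ divides $b_4=a_1a_3+2a_4$. Since $\Delta$ is odd,
$$\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6\equiv-27b_6^2\equiv5\bmod8 .$$
On the other hand, $|\Delta|$ is a power of $p$, and so is congruent to $1$ or
$p$ modulo $8$. Neither of these is $5$, because $p\equiv3\bmod4$. Hence
$\Delta<0$, and $|\Delta|\equiv3\bmod8$ forces $p\equiv3\bmod8$. As $k$ is odd,
$N\equiv3\bmod8$.

This proves all of theorem~\ref{thm:sharp} except its last sentence.

\section{$N$ a prime power but not a prime}\label{sec:proper}

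Suppose now that $k>1$. The exponent of $p$ in the conductor of an elliptic
curve over $\Q$ is at most $2$ for $p\ge5$, and at most $5$ for $p=3$
\cite[IV.10]{ATAEC}. Since $p$ and $k$ are odd, $N$ is $27$ or $243$.

It remains to show that $E$ has complex multiplication. This could be looked up,
but there is also a direct argument, which is a geometric form of the twisting
used in \cite[\S4]{CE} (compare \cite{Shimura}). Since $9\mid N$, the
translation $\tau\mapsto\tau+1/3$ normalizes $\Gamma_0(N)$, and the coefficient
of $q^n$ in $f$ vanishes whenever $3\mid n$ \cite{AL}. The translation therefore
induces an automorphism $u$ of $X_\C$, and
$$f(\tau)+f(\tau+1/3)+f(\tau-1/3)=0 .$$
So $\pi+\pi\circ u+\pi\circ u^{-1}$ is constant, and
$\pi_*(1+u_*+u_*^{-1})=0$ on $J_0(N)$. The endomorphism
$\beta=\pi_*u_*\pi^*$ of $E_\C$ has dual $\hat\beta=\pi_*u_*^{-1}\pi^*$, whence
$$\beta+\hat\beta=-\pi_*\pi^*=-m .$$
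Multiplication by an integer has even trace, so $\beta\notin\Z$, and $E$ has
complex multiplication. Theorems~\ref{thm:sharp} and~\ref{thm:CE} are now
proved. \qed

\section{Further remarks: the Hecke algebra}\label{sec:hecke}

For prime $N$, Calegari and Emerton deduce part~(3) from the following result
\cite[thm.~1.7]{CE}, which also applies to newforms with irrational
coefficients. We have not needed it, but it too can be proved from
lemma~\ref{lem:fixed}.

\begin{theorem}\label{thm:hecke}
Let $N$ be prime, and let $\T$ be the Hecke algebra of $S_2(\Gamma_0(N))$ over
$\Z$. Let $\m\subset\T$ be a maximal ideal with $\T_\m=\Z_2$ whose residual
representation $\rhobar:G_\Q\to\GL_2(\F_2)$ is irreducible. Then $\rhobar$ is
totally complex, and it is supersingular at $2$ \textup{(}that is,
$T_2\in\m$\textup{)}.
\end{theorem}

We use two more standard facts.
\begin{itemize}
\item[(i)] Let $K=\Q(\sqrt{-N})$, let $\sigma$ be complex conjugation, and let
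$H_D$ be the ring class field of discriminant $D$. The $j$-invariants of
discriminant $D$, and hence the corresponding orbit $\Sigma_D\subset\Sigma$,
form the $G_\Q$-set $\Gal(H_D/\Q)/\langle\sigma\rangle$. The extension $H_D/K$
is abelian, and $\sigma$ acts on its group by inversion. It contains the Hilbert
class field, and is unramified outside the conductor of the order, which here is
$1$ or $2$ \cite[\S\S9, 11]{Cox}.
\item[(ii)] (Deligne, Fontaine; see \cite[thms.~2.5, 2.6]{Edixhoven}.) Let
$\n\subset\T$ be a maximal ideal containing $2$. The restriction of $\rhobar_\n$
to a decomposition group at $2$ is reducible over $\overline{\F}_2$ if and only
if $T_2\notin\n$. In that case it has an unramified quotient of dimension one on
which Frobenius acts by $T_2\bmod\n$.
\end{itemize}

Put $J=J_0(N)(\Qbar)$, write $\widehat H^i$ for the Tate cohomology of the group
$\{1,w\}$, and set $M=\widehat H^0(J)\oplus\widehat H^1(J)$. The role of
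lemma~\ref{lem:onto} is played by a computation familiar from the theory of Prym
varieties (compare \cite{Mumford}).

\begin{lemma}\label{lem:tate}
The $\F_2[G_\Q]$-module $M$ is finite. It has the same non-trivial
Jordan--H\"older factors as the permutation module $\F_2[\Sigma]$, with the same
multiplicities.
\end{lemma}

\begin{proof}
Consider the exact sequences
$$0\to\Qbar^\times\to\Qbar(X)^\times\to\Div X\to\Pic X\to0,
\qquad 0\to J\to\Pic X\to\Z\to0 .$$
The Tate cohomology of $\Qbar(X)^\times$ vanishes, by Hilbert's theorem~90 and
Tsen's theorem. That of $\Qbar^\times$ and of $\Z$ has order at most $2$ in each
degree. So the equivariant maps
$\widehat H^i(\Div X)\to\widehat H^i(\Pic X)\leftarrow\widehat H^i(J)$ have
kernels and cokernels of order at most $2$. Finally,
$\widehat H^0(\Div X)=\F_2[\Sigma]$ and $\widehat H^1(\Div X)=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:hecke}]
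As $\T\ne0$ we have $N\ge11$, and as $N$ is prime we have $w=-U_N\in\T$. The
group $J/J[2^\infty]$ is uniquely $2$-divisible. Hence $M=\bigoplus M_\n$, where
$\n$ runs over the maximal ideals containing $2$, and $M_\n$ is the sum of the
two Tate cohomology groups of $J[\n^\infty]$. The rational $2$-adic Tate module
of $J$ is free of rank two over $\T\otimes\Q_2$ \cite[II.7.7]{Mazur}. So
$J[\m^\infty]\cong(\Q_2/\Z_2)^2$, its $2$-torsion is $\rhobar$, and $w$ acts on
it as $\pm1$. For either sign, $M_\m\cong\rhobar$.

By lemma~\ref{lem:tate}, $\rhobar$ factors through some $\Gal(H_D/\Q)$. Being
irreducible, it has image of order divisible by $3$. So the abelian subgroup
$\rhobar(G_K)$ of $\GL_2(\F_2)\cong S_3$ has order $3$. Since $\rhobar(\sigma)$
inverts this subgroup, $\rhobar(\sigma)\ne1$. Thus $\rhobar$ is totally complex,
and cuts out a cubic extension $L$ of $K$.

Suppose that $T_2\notin\m$. By~(ii), a decomposition group at $2$ fixes a
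non-zero vector of $\rhobar$, and so acts through a group of order at most $2$.
Then $L/K$ is unramified everywhere, and $L$ lies in $H_D$ for every $D$ that
occurs in lemma~\ref{lem:fixed}. Each $\Sigma_D$ therefore maps equivariantly
onto the set $S$ of three non-zero vectors of $\rhobar$. Pull-back and
push-forward give maps
$$\F_2[S]\hookrightarrow\F_2[\Sigma_D]\twoheadrightarrow\F_2[S]
\cong\F_2\oplus\rhobar,$$
whose composite is multiplication by $|\Sigma_D|/3$. If $N\equiv3\bmod4$, there
are two orbits, and each contributes a copy of $\rhobar$. If $N\equiv1\bmod4$,
then $|\Sigma_{-4N}|$ is the class number of $K$, which is even because $K(i)/K$
is unramified; the composite is then zero. In both cases $\rhobar$ occurs at
least twice in $\F_2[\Sigma]$, and hence occurs in $M_\n$ for some $\n\ne\m$.

For a prime $\ell\nmid2N$, let $t_\ell\in\{0,1\}$ be the trace of
$\rhobar(\mathrm{Frob}_\ell)$. By the Eichler--Shimura relation, $T_\ell$ acts
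on $M$ as $\mathrm{Frob}_\ell+\mathrm{Frob}_\ell^{-1}$, and so acts as $t_\ell$
on any subquotient isomorphic to $\rhobar$. Thus $T_\ell-t_\ell$ lies in both
$\m$ and $\n$, and $\rhobar_\n\cong\rhobar\otimes\T/\n$. A decomposition group
at $2$ acts unipotently on this representation, so~(ii) shows that $T_2-1$ lies
in both ideals. So does $U_N-1$, since $U_N^2=1$. These elements, together with
$2$, generate $\m$. Hence $\n=\m$, a contradiction.
\end{proof}

\end{document}
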